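\documentclass{elsart}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\begin{frontmatter}

\title{Asymptotic similarity transformations for Nonlinear Schr\"odinger Equations with time varying coefficients: The sharp threshold for three-dimensional collapse.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact similarity transformations give solutions of the three-dimensional cubic Schr\"odinger equation which collapse as a whole with the shape of the ground state. They require an isotropic trap and an identity between the coefficients, which forces the nonlinearity to vanish linearly at the collapse time $T$. We remove both requirements and find the threshold for this phenomenon. Let $L(t)$ be the width of the instantaneous ground state of given mass, and let $\Lambda=\limsup_{t\to T}L^2|\log(T-t)|/(T-t)$, in units in which the dispersion equals one. For a class of nonlinear coefficients containing all power and logarithmic laws, we prove that a finite energy solution collapsing in this way exists in any harmonic trap if $\Lambda<2\pi$. If $\Lambda>2\pi$, the radial problem has no such solution. In particular, any mass can collapse when the nonlinearity vanishes as $(T-t)^p$ with $p>1/2$, and in the borderline case there is an explicit maximal mass.
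\end{abstract}

\end{frontmatter}

\section{Introduction}

Collapse is one of the basic phenomena described by the focusing nonlinear Schr\"odinger (NLS) equation \cite{Sulem}. In Bose--Einstein condensates and in optical media the coefficients of this equation can be varied along the evolution, so that one may try to control whether and how the collapse takes place \cite{KP}.

P\'erez-Garc\'{\i}a, Torres and Konotop \cite{PTK} approached this question with a similarity transformation onto the autonomous equation. They found three-dimensional solutions which carry all their mass into a point, keeping the shape of the ground state, while the nonlinear coefficient tends to zero (``weak collapse'' in their terminology). Transformations of this kind, and the explicit singular solutions which they produce, have since been studied systematically \cite{PKE,Suslov,GHO}. They apply only when the coefficients satisfy an exact compatibility condition.

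Much is known beyond exact symmetries in the mass-critical case. There, minimal mass blow-up survives suitable inhomogeneities \cite{BCD,RS}. The log-log law $L^2\sim2\pi(T-t)/\log|\log(T-t)|$ \cite{MR} has recently been turned into a universal bound for radial solutions by Kwak and Kwon \cite{KK}. For the autonomous cubic equation in three dimensions the whole mass can collapse in the form of a thin shell \cite{MRS}.

Another related problem is that of mass-subcritical equations with decaying damping. Hamouda and Majdoub \cite{HM} applied the similarity transformation to them without the compatibility condition. They obtained a small residual harmonic potential and approximate expanding solitons, and conjectured that true solutions follow these solitons for all times.

Here we determine when the collapse of Ref.~\cite{PTK} occurs. We replace the compatibility condition by an inequality on the rate at which the nonlinearity vanishes, and we prove that the inequality is optimal for radial solutions, including its constant. To our knowledge the existence statement is new already for power laws $(T-t)^p$ with $p\ne1$.

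\section{Asymptotic similarity transformations for nonautonomous NLS equations}

\subsection{Model statement and the collapse criterion}

We consider the model of Ref.~\cite{PTK} in $\mathbb R^3$, allowing the trap to be anisotropic:
\begin{equation}\label{model}
i\psi_t=-\frac{\alpha(t)}2\Delta\psi+\frac12\big(x\cdot\Omega(t)x\big)\psi+g(t)|\psi|^2\psi-i\gamma(t)\psi .
\end{equation}
The real functions $\alpha>0$, $\gamma$ and the real symmetric matrix $\Omega$ are continuous on $[0,T]$, and $g<0$ is continuous on $[0,T)$. Let $\Gamma=\exp\int_T^t\gamma$. We take $\Gamma\psi$ as the unknown and $\frac12\int_0^t\alpha$ as the time, and rename $\Omega/\alpha$ as $\Omega$. This gives
\begin{equation}\label{NLS}
i\psi_t+\Delta\psi-\big(x\cdot\Omega(t)x\big)\psi+a(t)|\psi|^2\psi=0,\qquad a=\frac{2|g|}{\alpha\Gamma^2}.
\end{equation}
Except in Sec.~\ref{appl} we work with Eq.~\eqref{NLS}, and we still call the final time $T$.

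We write $\|\cdot\|$ for the norm of $\mathrm L^2$ and $\langle f,h\rangle=\mathrm{Re}\int f\bar h$. The energy space is $\Sigma=\{f\in H^1:|x|f\in\mathrm L^2\}$. By the standard local theory (see e.g.\ \cite{Carles}), Eq.~\eqref{NLS} is well posed in $\Sigma$ for $t<T$. Solutions bounded in $\Sigma$ are unique and can be continued, the mass $M=\|\psi\|^2$ is conserved, and the regularity $\psi\in H^2$, $|x|^2\psi\in\mathrm L^2$ persists.

Let $Q$ be the ground state, i.e.\ the positive radial decaying solution of $\Delta Q-Q+Q^3=0$. We say that a solution $\psi\in C([t_0,T);\Sigma)$ of mass $M>0$ \emph{collapses as a whole with profile $Q$} if there are $\lambda(t)>0$ and $\theta(t)\in\mathbb R$ such that, as $t\to T$,
\begin{equation}\label{whole}
\lambda\to0,\qquad \Big\|\lambda^{3/2}\psi(\lambda\,\cdot,t)-e^{i\theta}\frac{\sqrt M}{\|Q\|}\,Q\Big\|_{H^1}\to0 .
\end{equation}
Then $|\psi|^2$ tends to $M$ times the Dirac mass, and $\|\nabla\psi\|\to\infty$. We set
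\begin{equation}\label{Lambda}
L(t)=\frac{M\,a(t)}{\|Q\|^2},\qquad 
\Lambda=\limsup_{t\to T}\frac{L(t)^2\,|\log(T-t)|}{T-t},\qquad s=-\log(T-t).
\end{equation}
For existence we use the following regularity assumption. It imposes no relation between $a$ and $\Omega$.

\begin{itemize}
\item[(H)] Near $T$ one has $a=m\,a_0$ with $a_0=e^{-\phi(s)}$. The function $\phi$ is holomorphic in a half-plane $\mathrm{Re}\,s>s_0$, is real for real $s$, and $\phi'\to p>0$ uniformly as $\mathrm{Re}\,s\to\infty$. The factor $m(t)$ is $C^1$, with $m-1=O(a_0^4)$ and $dm/dt=O(1)$.
\end{itemize}

\noindent\textbf{Theorem 1.} \emph{Assume (H), and let $M>0$ be such that $\Lambda<2\pi$. For every continuous symmetric matrix $\Omega(t)$, Eq.~\eqref{NLS} has a solution of mass $M$, on some interval $[t_0,T)$, which collapses as a whole with profile $Q$. One can take $\lambda=L$, and the norm in \eqref{whole} is then $O(L^2/(T-t))$. If $\Omega$ is scalar, the solution is radial.}

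For the converse no smoothness is needed. Recall that $a$ is regularly varying with index $p\in\mathbb R$ if $a(T-c\sigma)/a(T-\sigma)\to c^p$ as $\sigma\downarrow0$, for each $c>0$. This holds under (H).

\noindent\textbf{Theorem 2.} \emph{Let $\Omega$ be scalar and $a$ regularly varying. If a radial solution of Eq.~\eqref{NLS} of mass $M$ collapses as a whole with profile $Q$, then $\lambda/L\to1$ and $\Lambda\le2\pi$.}

Theorem 1 is proved in the rest of this section and Theorem 2 in Sec.~\ref{nec}. In both proofs we multiply $\psi$ by a constant, and rescale $a$ accordingly, so that $M=\|Q\|^2$ and $L=a$.

We use two known facts about $\mathcal L_+=-\Delta+1-3Q^2$, $\mathcal L_-=-\Delta+1-Q^2$ and $\mathcal L\varepsilon=\mathcal L_+\mathrm{Re}\,\varepsilon+i\mathcal L_-\mathrm{Im}\,\varepsilon$.
\begin{itemize}
\item[(Q1)] \cite{Weinstein,Kwong} $Q$ and its derivatives are $O(e^{-|y|})$, the kernel of $\mathcal L_-$ is spanned by $Q$, and $\mathcal L_+$ is invertible on radial functions. Since $\mathcal L_+(Q+y\cdot\nabla Q)=-2Q$, we have $\langle\mathcal L_+^{-1}Q,Q\rangle=\|Q\|^2/4\neq0$.
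\item[(Q2)] \cite{DR,CMM} There are $e_0>0$ and nonzero radial Schwartz functions $Y_\pm$ with $\mathcal LY_\pm=\pm ie_0Y_\pm$, and hence $\langle Q,Y_\pm\rangle=0$. There are $c,C>0$ such that, for all even $\varepsilon\in H^1$,
\[
\langle\mathcal L\varepsilon,\varepsilon\rangle\ge c\|\varepsilon\|_{H^1}^2-C\big(\langle\varepsilon,iQ\rangle^2+\langle\varepsilon,iY_+\rangle^2+\langle\varepsilon,iY_-\rangle^2\big).
\]
\end{itemize}

\subsection{Equations in the scaling variables}

For any positive $C^2$ scale $\lambda(t)$ let
\[
y=\frac x\lambda,\quad \frac{d\tau}{dt}=\frac1{\lambda^2},\quad b=-\lambda\lambda_t,\quad
\psi=\lambda^{-3/2}w(y,\tau),\quad w=e^{-ib|y|^2/4}u .
\]
With $B=-i(y\cdot\nabla+\frac32)$, $V=\lambda^4\,y\cdot\Omega y$ and $m=a/\lambda$, Eq.~\eqref{NLS} takes the equivalent forms
\begin{subequations}
\begin{gather}
iw_\tau+\Delta w-bBw-Vw+m|w|^2w=0,\label{eqw}\\
iu_\tau+\Delta u+q|y|^2u-Vu+m|u|^2u=0,\qquad q=-\tfrac14\lambda^3\lambda_{tt}.\label{equ}
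\end{gather}
\end{subequations}
The exact reduction of Ref.~\cite{PTK} is the case $m=1$, $V=q|y|^2$. It requires a scalar $\Omega$ and $a_{tt}+4\Omega a=0$, so that $a$ can only have simple zeros.

Assume now (H) and $\Lambda<2\pi$. We take $\lambda=a_0$, and in the rest of this section we write $L$ for $a_0$. Since $a/a_0=1+O(a_0^4)$, this affects neither $\Lambda$ nor the conclusion of Theorem 1. Then
\begin{equation}\label{beta}
\beta:=\frac{ds}{d\tau}=\frac{L^2}{T-t}=e^{s-2\phi},\quad b=-\frac{L_\tau}L=\beta\phi',\quad q=\frac{\beta^2}4(\phi'-\phi'^2+\phi'').
\end{equation}
Here $\phi''\to0$ by Cauchy's estimate. As $\limsup s\beta=\Lambda$, we have $\beta\to0$, $\tau\to\infty$ and $p\ge1/2$. Moreover $b\sim p\beta$, $b_\tau=O(b^2)$ and $L^2=o(b)$.

\subsection{Solution of the equation for the profile}

We first solve Eq.~\eqref{equ} up to an error smaller than $L$. When $p=1/2$ this error is beyond all orders in $\beta$. We combine Agmon's weighted estimates \cite{Agmon} with an iteration on shrinking complex discs, as in Neishtadt's averaging theorem \cite{Nei}. Let $\|f\|_{l,c}=\|e^{c\sqrt{1+|y|^2}}f\|_{H^l}$ and $r=|y|$.

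\noindent\textbf{Lemma 3.} \emph{There are $c,\mu>0$ with $L^{1+\mu}=o(\beta)$, a radial function $P(y,\tau)$ and a real function $\omega(\tau)$, both $C^1$ for large $\tau$, such that}
\begin{gather*}
\|P-Q\|_{2,c}+|\omega-1|\lesssim\beta^2,\qquad \|P_\tau\|_{2,c}+|\omega_\tau|\lesssim\beta^3,\\
\big\|iP_\tau+\Delta P-\omega P+qr^2P+|P|^2P\big\|_{1,c}=o(\beta L^{1+\mu}).
\end{gather*}

\noindent\emph{Proof. Step 1: parameters.} Choose $k,\mu>0$ and $\eta\in(0,\frac1{10}]$ such that
\begin{equation}\label{param}
k\Lambda<4\sqrt{1-\eta},\qquad \sigma k>(3+\mu)p-1,\qquad \sigma:=\tfrac\pi4\sqrt{1-\eta}-\eta .
\end{equation}
If $p=1/2$, the hypothesis $\Lambda<2\pi$ allows us to take $k>2/\pi$ with $k\Lambda<4$, and then $\eta,\mu$ small. If $p>1/2$, then $\Lambda=0$, and we take $\mu=1$ and $k$ large. In both cases \eqref{beta} gives
\[
L^{1+\mu}=o(\beta),\qquad e^{-\sigma ks}=o(\beta L^{1+\mu}).
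\]

For a large integer $j$ put $\beta_j=\beta(j)$, $R_j=kj$ and
\[
V_j(s)=q(s)\min(r,R_j)^2,\qquad V_j^0=\tfrac1{16}\beta_j^2\min(r,R_j)^2 .
\]
By \eqref{param}, $V_j^0\le(1-\eta)\min(r/R_j,1)^2$. On a complex disc of any fixed radius centred at $s=j$ we have, as $j\to\infty$,
\begin{equation}\label{disc}
|\beta(s)|\lesssim\beta_j,\qquad \lceil kj\rceil\,|\beta(s)|\le5,\qquad \|V_j(s)-V_j^0\|_\infty\to0 .
\end{equation}
Indeed, if $p=1/2$, then $\beta(s)/\beta_j\to1$ and $q/\beta^2\to1/16$. If $p>1/2$, then $\beta$ is exponentially small in $j$.

We use two weights $\rho(r)$. The weak one is $\eta r/2$. The strong one, $\rho_j$, is defined by
\[
\rho_j(0)=0,\qquad \rho_j'=\big(1-\eta/2-(1-\eta)\min(r/R_j,1)^2\big)^{1/2}.
\]
Both satisfy $\rho'^2\le1-\eta/2-V_j^0$. Since $\rho_j(R_j)\ge\frac\pi4\sqrt{1-\eta}\,R_j$ and $\sqrt{\eta/2}\le\rho_j'\le1$,
\begin{equation}\label{tail}
\sup_{r\ge R_j-k}(1+r^2)\,e^{\eta r/2-\rho_j(r)}\lesssim e^{-\sigma kj}.
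\end{equation}
Let $\mathcal Y_\rho$ and $\mathcal X_\rho$ be the spaces of radial functions with norms $\|e^\rho f\|$ and $\|e^\rho f\|+\|e^\rho\nabla f\|+\|e^\rho\Delta f\|$, respectively. The operator $A_j=-\Delta+1-V_j^0$ satisfies
\[
\langle A_jf,e^{2\rho}f\rangle=\|\nabla(e^\rho f)\|^2+\int(1-V_j^0-\rho'^2)e^{2\rho}|f|^2 .
\]
Applying this first to bounded truncations of $\rho$, we see that $A_j^{-1}:\mathcal Y_\rho\to\mathcal X_\rho$ is bounded uniformly in $j$. The same holds for $(1-\Delta)^{-1}$ with the larger weight $\rho_*=\sqrt{1-\eta/2}\;r$.

\emph{Step 2: the frozen problem.} For $Z=(P,\omega,\nu)$ with $P=P_1+iP_2$ define
\[
G_s(Z)=\Big(\Delta P+V_j(s)P+|P|^2P-(\omega+i\nu)P,\ \ \int(|P|^2-Q^2),\ \ \int P_2Q\Big).
\]
We regard this as a polynomial map of the real components $(P_1,P_2,\omega,\nu)$ and complexify them. The factor $i$ then stands for $(P_1,P_2)\mapsto(-P_2,P_1)$. Thus $G_s:\mathcal X_\rho^2\times\mathbb C^2\to\mathcal Y_\rho^2\times\mathbb C^2$ is holomorphic in $(s,Z)$. Its nonlinear terms are bounded uniformly in $j$ on bounded sets, because $H^2\subset\mathrm L^\infty$. At $Z_0=(Q,1,0)$ we have $G_s(Z_0)=O(\beta_j^2)$.

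If $V_j(s)$ is replaced by $V_j^0$, the derivative at $Z_0$ is $\mathcal K-\mathcal A_j$, where $\mathcal A_j=\mathrm{diag}(A_j,A_j,1,1)$ and
\[
\mathcal K(f_1,f_2,\omega,\nu)=\Big(3Q^2f_1-\omega Q,\ Q^2f_2-\nu Q,\ \omega+2\!\int\! Qf_1,\ \nu+\!\int\! Qf_2\Big).
\]
The operator $\mathcal K$ maps the unweighted space $\mathcal H=\mathcal Y_0^2\times\mathbb C^2$ into $\mathcal Y_{\rho_*}^2\times\mathbb C^2$. Let $\mathcal A$ be $\mathcal A_j$ without the potential. Then $\mathcal A^{-1}\mathcal K$ is compact on $\mathcal H$, and $1-\mathcal A^{-1}\mathcal K$ is injective by (Q1), hence invertible. For $\mathcal T=\mathcal A_j^{-1}\mathcal K$ we have
\[
\mathcal T-\mathcal A^{-1}\mathcal K=\mathcal A_j^{-1}(\mathcal A-\mathcal A_j)\mathcal A^{-1}\mathcal K=O(\beta_j^2)\quad\text{on }\mathcal H,
\]
so $1-\mathcal T$ is uniformly invertible on $\mathcal H$. Since $\mathcal T$ maps $\mathcal H$ boundedly into $\mathcal X_\rho^2\times\mathbb C^2$, the identity $(1-\mathcal T)^{-1}=1+\mathcal T(1-\mathcal T)^{-1}$ gives uniform invertibility on that space too.

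By \eqref{disc} and the inverse function theorem, for both weights and large $j$, the map $G_s$ is injective on a ball of fixed radius about $Z_0$, and its image contains a fixed ball about $0$. The inverse is holomorphic, also in $s$. Its Lipschitz constant $C_0$ is independent of $j$ and of the radius of the disc.

\emph{Step 3: iteration.} Let $n_j=\lceil kj\rceil$ and $D=5eC_0$. On the discs $|s-j|<2D+3-nD/n_j$ define
\[
Z_{n+1}=G_s^{-1}(-i\beta\,\partial_sP^{(n)},0,0),\qquad 0\le n<n_j,
\]
where $P^{(n)}$ is the first component of $Z_n$. Let $d_n$ be the supremum of $\|Z_{n+1}-Z_n\|$ on the $n$th disc, with the strong weight. Then $d_0\lesssim\beta_j^2$, and Cauchy's estimate with \eqref{disc} gives
\[
d_n\le C_0\sup|\beta|\,\frac{n_j}D\,d_{n-1}\le e^{-1}d_{n-1}.
\]
By induction the arguments of $G_s^{-1}$ remain $O(\beta_j^2)$, so the iteration is well defined. On $|s-j|<D+3$ the last iterate $Z^j=(P^j,\omega^j,\nu^j)$ satisfies
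\begin{equation}\label{res}
Z^j-Z_0=O(\beta_j^2),\quad G_s(Z^j)=(-i\beta\partial_sP^j+E^j,0,0),\quad \|E^j\|_{\mathcal X_{\rho_j}}\lesssim e^{-kj}.
\end{equation}
For real $s$ its components are real and $\|P^j\|=\|Q\|$. Pairing the first equation with $iP^j$ therefore gives $|\nu^j|\lesssim e^{-kj}$. Now $\beta\partial_s=\partial_\tau$, and $qr^2-V_j$ is locally Lipschitz and vanishes for $r\le R_j$. By \eqref{tail}, the pair $(P^j,\omega^j)$ solves the equation of the lemma for $|s-j|\le1$, with an error $O(e^{-\sigma kj})$ in $\|\cdot\|_{1,c}$, where $c=\eta/2$. The bounds on the $\tau$-derivatives follow from Cauchy's estimate.

\emph{Step 4: gluing.} By \eqref{tail} and \eqref{res}, on $|s-j|<D+2$ and with the weak weight,
\[
G_s(Z^j)-G_s(Z^{j+1})=\big(-i\beta\partial_s(P^j-P^{j+1}),0,0\big)+O(e^{-\sigma kj}),
\]
where $G_s$ is the map with potential $V_j$. Each reduction of the radius by $D/n_j$ thus divides the bound on $\|Z^j-Z^{j+1}\|$ by $e$, up to an error $O(e^{-\sigma kj})$. After $n_j$ reductions we obtain $\|Z^j-Z^{j+1}\|\lesssim e^{-\sigma kj}$ for $|s-j|<2$.

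On $[j,j+1]$ we take $Z^j+\chi(s-j)(Z^{j+1}-Z^j)$, where $\chi$ is smooth, vanishes near $0$ and equals one near $1$. This changes the error by $O(e^{-\sigma kj})=o(\beta L^{1+\mu})$ and proves the lemma. \hfill$\square$

\subsection{Construction of the exact solution}

We now prove Theorem 1. We solve backwards from times tending to $T$, as in \cite{Merle}. The unstable mode is treated by shooting, as in \cite{CMM}, and the remainder by a mixed energy--virial functional of the type introduced in \cite{RS}. To reach the constant $2\pi$ we must show that the backward flow amplifies errors by no more than the power $1+o(1)$ of the ratio of scales.

\emph{Step 1: decomposition.} Put $f(z)=|z|^2z$, $W=e^{-ibr^2/4}P$, $H=-\Delta+\omega+bB+V$ and
\[
\mathcal R=iW_\tau-HW+mf(W).
\]
Since $L^4=o(bL^{1+\mu})$, Lemma 3 and (H) give, with a smaller $c$,
\begin{equation}\label{W}
\|W-Q\|_{2,c}\lesssim b,\qquad\|W_\tau\|_{2,c}\lesssim b^2,\qquad\|\mathcal R\|_{1,c}=o(bL^{1+\mu}).
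\end{equation}
An even solution of Eq.~\eqref{eqw} close to the orbit of $Q$ can be written as $w=e^{i\theta}(W+\varepsilon)$, with a $C^1$ phase fixed by $\langle\varepsilon,iQ\rangle=0$. With $\vartheta=\theta_\tau-\omega$ and $N=m(f(W+\varepsilon)-f(W))$,
\begin{equation}\label{eps}
i\varepsilon_\tau=H\varepsilon-N+\vartheta(W+\varepsilon)-\mathcal R .
\end{equation}
Define
\[
\mathcal N^2=\|\varepsilon\|_{H^1}^2+L^4\|y\varepsilon\|^2,\qquad z_\pm=\frac{\langle\varepsilon,iY_\pm\rangle}{b^{1/2}L^{1+\mu}} .
\]
Fix a radial Schwartz function $\Xi$ with $\langle\Xi,iQ\rangle=\langle\Xi,iY_-\rangle=0$ and $\langle\Xi,iY_+\rangle=1$. At a time $\tau_n$, with $\tau_n\to\infty$, we prescribe $w=W+\zeta b^{1/2}L^{1+\mu}\Xi$, where $\zeta\in[-1,1]$. These data are even, and regular enough for the computations below. We follow the solution backwards as long as $\tau\ge\tau_0$ and
\begin{equation}\label{boot}
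\mathcal N\le L^{1+\mu},\qquad|z_+|\le1,\qquad|z_-|\le1 .
\end{equation}
Here $\tau_0$ is large and independent of $n$ and $\zeta$. Note that $\mathcal N=o(b)$.

Pairing \eqref{eps} with $Q$ gives $|\vartheta|\lesssim L^{1+\mu}$. Pairing it with $Y_\pm$ and using $\langle Q,Y_\pm\rangle=0$, we get $\partial_\tau\langle\varepsilon,iY_\pm\rangle=\mp e_0\langle\varepsilon,iY_\pm\rangle+O(bL^{1+\mu})$. Hence
\begin{equation}\label{zpm}
\partial_\tau z_\pm=\mp e_0z_\pm+O(b^{1/2}).
\end{equation}

\emph{Step 2: energy estimate.} Let $h_1$ be smooth, radial and convex, equal to $r^2/2$ for $r\le1$, with $h_1'$ constant for $r\ge2$. For large $A$ put $h=A^2h_1(y/A)$ and
\begin{gather*}
B_A=-i(\nabla h\cdot\nabla+\tfrac12\Delta h),\qquad S=-\Delta+\omega+bB_A+L^4r^2,\\
I=\tfrac12\langle S\varepsilon,\varepsilon\rangle-m\int\mathcal F,\qquad
\mathcal F=\tfrac14|W+\varepsilon|^4-\tfrac14|W|^4-\mathrm{Re}\,(f(W)\bar\varepsilon).
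\end{gather*}
In this step $\delta$ denotes positive numbers which can be made arbitrarily small by taking first $A$ and then $\tau_0$ large. By \eqref{W},
\[
2I=\langle\mathcal L\varepsilon,\varepsilon\rangle+L^4\|y\varepsilon\|^2+o(L^{2+2\mu}).
\]
We claim that
\begin{equation}\label{coer}
2I+\delta L^{2+2\mu}\ge\max(c\,\mathcal N^2,\ J),\qquad J:=\int_{r>A}|\nabla\varepsilon|^2+L^4\|y\varepsilon\|^2,
\end{equation}
with $c>0$ independent of $A$. The first bound follows from (Q2) and \eqref{boot}. For the second, take a smooth radial partition $\chi_1^2+\chi_2^2=1$ at scale $A$, with $\chi_1=1$ for $r\le A/2$ and $\chi_1=0$ for $r\ge A$. Then
\[
\langle\mathcal L\varepsilon,\varepsilon\rangle=\sum_{l=1,2}\langle\mathcal L\chi_l\varepsilon,\chi_l\varepsilon\rangle+O(A^{-2})\|\varepsilon\|^2 .
\]
The term $l=1$ is at least $-\delta L^{2+2\mu}$, by (Q2) and the decay of $Q$ and $Y_\pm$. The term $l=2$ is at least $\|\nabla(\chi_2\varepsilon)\|^2$, because $3Q^2\le1$ on the support of $\chi_2$. This proves \eqref{coer}.

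Next, Eq.~\eqref{eps} gives
\begin{align*}
I_\tau={}&I_0+\tfrac12\langle i[H,S]\varepsilon,\varepsilon\rangle+\langle N,i(H-S)\varepsilon\rangle\\
&-\vartheta\langle S\varepsilon-N,i(W+\varepsilon)\rangle+\langle S\varepsilon-N,i\mathcal R\rangle ,
\end{align*}
where $I_0$ collects the derivatives of $L,\omega,b,m$ and $W$. We estimate the five terms.

(i) Since $\omega_\tau$, $b_\tau$, $m_\tau$ and $W_\tau$ are $o(b)$, we have $I_0=-2bL^4\|y\varepsilon\|^2+o(b)\mathcal N^2$.

(ii) We use $i[B,-\Delta]=2\Delta$, $i[B,r^2]=2r^2$ and the virial formula for $i[-\Delta,B_A]$. The second term equals
\[
-b\int(1-\nabla^2h)(\nabla\varepsilon,\nabla\bar\varepsilon)-\frac b4\int\Delta^2h\,|\varepsilon|^2+bL^4\|y\varepsilon\|^2+O_A(b^2+L^2)\mathcal N^2 .
\]
The remainder comes from $b^2[B,B_A]$, which is of first order with bounded coefficients, and from the other commutators containing $V$ or $L^4r^2$. The matrix $1-\nabla^2h$ is at most $1$ and vanishes for $r\le A$, and $\Delta^2h=O(A^{-2})$. So the first two terms add up to at least $-bJ-\delta b\mathcal N^2$.

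(iii) The multiplicative part $V-L^4r^2$ of $H-S$ contributes $O(L^4)\mathcal N^2$, because $|\varepsilon|^2\varepsilon$ drops out and all other terms of $N$ contain $W$. The rest is $b\langle N,X\cdot\nabla\varepsilon+\frac12(\mathrm{div}X)\varepsilon\rangle$, where $X=y-\nabla h$ vanishes for $r\le A$. Integration by parts gives
\[
\langle N,X\cdot\nabla\varepsilon\rangle=-m\int(\mathrm{div}X)\mathcal F-\langle N-mf'(W)\varepsilon,X\cdot\nabla W\rangle .
\]
Every resulting term is either quartic in $\varepsilon$, or at least quadratic with a factor $W$ or $\nabla W$ restricted to $r\ge A$. By \eqref{W} and Sobolev's inequality, the third term is bounded in modulus by $\delta b\mathcal N^2$.

(iv) We have $\langle S\varepsilon,i\varepsilon\rangle=0$. Also $f'(W)$ is symmetric and $f'(W)(iW)=if(W)$. Therefore
\[
\langle S\varepsilon-N,i(W+\varepsilon)\rangle=\langle\varepsilon,i(SW-mf(W))\rangle+O(\mathcal N^2).
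\]
The function $SW-mf(W)=(S-H)W+iW_\tau-\mathcal R$ has norm at most $\delta b$. So the fourth term is bounded by $\delta bL^{2+2\mu}$.

(v) The last term is $o(bL^{2+2\mu})$ by \eqref{W}.

Together with \eqref{coer}, these estimates give $I_\tau\ge-2bI-\delta bL^{2+2\mu}$, that is,
\[
(I/L^2)_\tau\ge-\delta bL^{2\mu}.
\]
Now $bL^{2\mu}=-(L^{2\mu})_\tau/2\mu$, and $I=O(bL^{2+2\mu})$ at $\tau_n$. Integrating from $\tau$ to $\tau_n$ we find $I\le\delta L^{2+2\mu}$. For $A$ and $\tau_0$ large, \eqref{coer} then yields $\mathcal N\le\frac12L^{1+\mu}$.

\emph{Step 3: shooting and passage to the limit.} By \eqref{zpm} and $z_-(\tau_n)=0$, the value $|z_-|=1$ is not reached backwards in time. Thus \eqref{boot} can fail only through $|z_+|=1$, and by \eqref{zpm} such an exit is transversal. If every $\zeta$ led to an exit before $\tau_0$ is reached, the exit value of $z_+$ would be a continuous map from $[-1,1]$ to $\{-1,1\}$ fixing both endpoints. This is impossible, so for some $\zeta$ the bounds \eqref{boot} hold on $[\tau_0,\tau_n]$.

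On each compact subinterval of $[t_0,T)$ the corresponding solutions $\psi_n$ are bounded in $\Sigma$, with time derivatives bounded in the dual of $\Sigma$. Since $\Sigma$ embeds compactly in $\mathrm L^2\cap\mathrm L^4$, a subsequence converges in this space, locally uniformly in time, to a solution $\psi$. By the local theory $\psi\in C([t_0,T);\Sigma)$. Weak lower semicontinuity and \eqref{W} give
\[
\inf_\theta\|w-e^{i\theta}Q\|_{H^1}\lesssim b .
\]
In particular the conserved mass is $\|Q\|^2$. If $\Omega$ is scalar, all the $\psi_n$ are radial. Theorem 1 is proved. \hfill$\square$

\section{Applications}\label{appl}

In this section we return to the variables of Eq.~\eqref{model}. We take $\alpha$ and $\gamma$ smooth on $[0,T]$ and, near $T$,
\begin{equation}\label{glaw}
g(t)=-g_0(t)\,(T-t)^p\,|\log(T-t)|^{l},
\end{equation}
with $g_0$ smooth and positive on $[0,T]$. Since $\Gamma(T)=1$, the number $M$ is the mass at the collapse time.

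Let $e^{-s}$ be the time remaining in Eq.~\eqref{NLS}. Then $a=e^{-ps}F_1(e^{-s})\,(s+F_2(e^{-s}))^l$, with $F_1>0$ and $F_2$ smooth. If $p>0$, replacing $F_1,F_2$ by Taylor polynomials of high degree gives a function $a_0$ for which (H) holds. In the present variables
\begin{equation}\label{Lphys}
\Lambda=\frac{8M^2}{\alpha(T)^3\|Q\|^4}\,\lim_{t\to T}\frac{g(t)^2|\log(T-t)|}{T-t}.
\end{equation}

\subsection{Systems in which every mass or no mass collapses}

If $p>1/2$, or if $p=1/2$ and $l<-1/2$, then $\Lambda=0$. Collapse as a whole with profile $Q$ occurs for every mass, every harmonic trap and every such dispersion and dissipation. The finite time solutions of Ref.~\cite{PTK} correspond to $p=1$, $l=0$, a scalar $\Omega$, and one particular function $g_0$, determined up to a constant factor by the other coefficients.

If $p<1/2$, or if $p=1/2$ and $l>-1/2$, then $\Lambda=\infty$. In an isotropic trap no radial solution of any mass collapses in this way. By \eqref{Lphys} the same is true when $|g|$ follows the log-log law $\sqrt{(T-t)/\log|\log(T-t)|}$.

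\subsection{Systems with a critical mass}

In the remaining case $p=1/2$, $l=-1/2$, we have $\Lambda=2\pi(M/M_c)^2$, with
\begin{equation}
M_c=\frac{\sqrt\pi\,\alpha(T)^{3/2}\,\|Q\|^2}{2\,g_0(T)} .
\end{equation}
In an isotropic trap, radial solutions collapsing as a whole with profile $Q$ exist for every $M<M_c$ and for no $M>M_c$. Thus $M_c$ is a maximal mass, and it does not depend on the trap.

\section{General results for regularly varying $a(t)$}\label{nec}

We now prove Theorem 2. After identifying the scale, we show that the energy outside a shrinking ball stays bounded. We then bound from below the tail which tunnels out of the core, and compare the two estimates. We use the uniform convergence theorem and Potter's bounds for regularly varying functions \cite{BGT}.

\subsection{Determination of the scale}

Let $\chi=e^{-|y|^2}$. The equation $\int\chi(x/\lambda)|\psi|^2dx=\int\chi Q^2$ defines a $C^1$ scale. By \eqref{whole} it is asymptotic to the given one, so we may use it as $\lambda$. Differentiation gives
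\[
\lambda\lambda_t\int y\cdot\nabla\chi\,|w|^2=2\,\mathrm{Im}\int\bar w\,\nabla\chi\cdot\nabla w\to0 .
\]
Hence $\lambda\lambda_t\to0$ and $\lambda^2=o(T-t)$.

Let $t_1\to T$ and $\lambda_1=\lambda(t_1)$. On $[t_1,t_1+\lambda_1^2]$ both $\lambda/\lambda_1$ and $a/a(t_1)$ tend to one. Use Eq.~\eqref{eqw} with the constant scale $\lambda_1$, and take a real $h\in C_c^\infty$ with $c_h:=\frac12\int\Delta h\,Q^4\ne0$. The virial identity reads
\begin{align*}
\frac d{d\tau}\mathrm{Im}\!\int\bar w\nabla h\cdot\nabla w={}&2\int\nabla^2h(\nabla w,\nabla\bar w)-\frac12\int\Delta^2h|w|^2\\
&-\frac m2\int\Delta h|w|^4-\int\nabla h\cdot\nabla V|w|^2 .
\end{align*}
Its right-hand side vanishes for $w=Q$, $m=1$, $V=0$. Integrating over the unit $\tau$-interval, with $m_1=a(t_1)/\lambda_1$, we get $c_h(1-m_1)=o(1+m_1)$. Therefore $\lambda/L\to1$.

It follows that $\beta=L^2/(T-t)\to0$, so $p\ge1/2$. If $p>1/2$, then $\Lambda=0$ and the proof is complete. From now on $p=1/2$, so that $L=(T-t)^{1/2+o(1)}$.

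We may also assume $\Omega=0$. Indeed, let $X$ solve $X_{tt}+4\Omega X=0$ with $X(T)=1$, $X_t(T)=0$. With the scale $X$, Eq.~\eqref{equ} has no potential and has the coefficient $a/X$. The remaining time changes by a factor tending to one, so regular variation and $\Lambda$ are preserved. Moreover $\|x\psi\|$ is bounded, because its derivative is at most $2\|\nabla\psi\|\lesssim1/L$. Hence the additional quadratic phase does not affect \eqref{whole}.

\subsection{Energy outside the core}

The next lemma uses a decomposition into incoming and outgoing waves, in the spirit of Refs.~\cite{Tao,KK}.

\noindent\textbf{Lemma 4.} \emph{For every $\delta\in(0,\frac14)$ there are $\kappa,C$ such that, for $t$ near $T$,}
\[
\int_{|x|>\kappa(T-t)^{1/2-\delta}}\Big(|\nabla\psi|^2+\frac{|\psi|^2}{|x|^2}\Big)dx\le C .
\]

\noindent\emph{Proof.} We may assume $T-t_0\le1$. The odd function $v(x,t)=x\psi(|x|,t)$, $x\in\mathbb R$, solves
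\[
iv_t+v_{xx}=f:=-a|v|^2v/x^2 .
\]
By \eqref{whole} and Hardy's inequality, $\|v_x\|+\|v/x\|\lesssim1/L$, and so $\|v\|_\infty^2\lesssim1/L$. Consequently
\begin{equation}\label{pot}
a|\psi|^2\lesssim\frac1{x^2},\qquad |f_x|+\frac{|f|}{|x|}\lesssim\frac{|v_x|+|v/x|}{x^2},\qquad \int_{t_0}^T\!\|f\|_{\mathrm L^1}dt\lesssim\int_{t_0}^T\!\frac{dt}{L^{3/2}}<\infty .
\end{equation}
For $\kappa\ge1$ put $\varrho(t)=\kappa(T-t)^{1/2-\delta}$ and
\[
e_\kappa(t)=\|v_x\|_{\mathrm L^2(x>\varrho(t))}+\|v/x\|_{\mathrm L^2(x>\varrho(t))}.
\]
Fix $t$, and write $d=T-t$, $\varrho=\varrho(t)$ and $\xi_0=\varrho/d$. Note that $\xi_0\varrho\ge d^{-2\delta}$. Let $\Pi_-$ be a Fourier multiplier given by a fixed smooth function of $\xi/\xi_0$, equal to one for $\xi\le-2\xi_0$ and to zero for $\xi\ge-\xi_0$. Let $\Pi_+=1-\Pi_-$.

Since the whole mass collapses, $v(t')$ tends weakly to zero as $t'\to T$. With $\mathcal U(\sigma)=e^{i\sigma\partial_x^2}$, Duhamel's formula therefore gives
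\begin{align*}
v(t)={}&\Pi_-\mathcal U(t-t_0)v(t_0)-i\int_{t_0}^t\Pi_-\mathcal U(t-t')f(t')\,dt'\\
&+i\int_t^T\Pi_+\mathcal U(t-t')f(t')\,dt' .
\end{align*}
We split $f$ smoothly into an inner and an outer part. In the first integral the transition takes place on $\varrho(t')\le|x'|\le2\varrho(t')$, and in the second on $\varrho\le|x'|\le2\varrho$.

Consider the inner parts at a point $x\ge20\varrho$, and let $\sigma=t-t'$. The kernels are oscillatory integrals with phase $\Psi=(x-x')\xi-\sigma\xi^2$. In the first integral $\sigma\ge0$, $\xi\le-\xi_0$ and $|x'|\le2\varrho(1+\sigma/d)^{1/2}\le2\varrho+\sigma\xi_0$. In the second $-d\le\sigma\le0$, $\xi\ge-2\xi_0$ and $|x'|\le2\varrho$. In both cases
\[
\partial_\xi\Psi=x-x'-2\sigma\xi\gtrsim x+|\sigma|(\xi_0+|\xi|).
\]
Each integration by parts in $\xi$ thus gains a factor $x^{-1}(\xi_0+|\xi|)^{-1}$. The kernel and its $x$-derivative are $O(\xi_0^2(\xi_0x)^{-n})$ for every $n$. By the last bound in \eqref{pot} and $\xi_0\varrho\ge d^{-2\delta}$, the inner parts contribute $O(1)$ to $e_{20\kappa}(t)$.

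We estimate the other terms in the norm $\|h_x\|+\|h\|/\varrho$, which is preserved by $\mathcal U$. On the range of $\Pi_-$ this norm is at most $2\|h_x\|$. In particular the term containing $v(t_0)\in H^1$ is $O(1)$. Using \eqref{pot} for the outer parts, we arrive at
\[
e_{20\kappa}(t)\lesssim1+\int_{t_0}^t\frac{e_\kappa(t')\,dt'}{(T-t')^{1-2\delta}}+\frac1{d^{1-2\delta}}\int_t^Te_\kappa(t')\,dt' .
\]
Thus $e_\kappa\lesssim d^{-n}$ with $0\le n<1$ implies $e_{20\kappa}\lesssim d^{-\max(n-\delta,0)}$. We start from $e_1\lesssim1/L\lesssim d^{-3/4}$ and reach the exponent zero in finitely many steps. \hfill$\square$

\subsection{Lower bound for the tail}

We use a weighted radial energy of the kind employed for stationary equations by Kato \cite{Kato} and Datchev \cite{Datchev}. Suppose that $\Lambda>2\pi$. Then there are $\Lambda_1>2\pi$ and a sequence $s_1\to\infty$ along which $\beta_1:=\beta(s_1)\ge\Lambda_1/s_1$. Recall that $\beta_1\to0$.

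For each $s_1$ we use the scale $\lambda=\sqrt{\beta_1(T-t)}$. Then $\tau=(s-s_1)/\beta_1$ and $b=\beta_1/2$, and Eq.~\eqref{equ} becomes
\begin{equation}\label{frozen}
iu_\tau+\Delta u+\frac{\beta_1^2}{16}r^2u+m|u|^2u=0,\qquad m=\sqrt{\frac{\beta(s)}{\beta_1}} .
\end{equation}
By \eqref{pot}, $m|u|^2\lesssim r^{-2}$ uniformly.

\emph{Step 1: the weight.} Fix $\eta\in(0,\frac1{32})$. Let $\varpi$ be smooth, with $0\le\varpi'\le1$ and $\max(z,0)\le\varpi(z)\le\max(z+\eta,0)$. Define $U>0$ on $[0,\infty)$ by
\[
U(z)^2=\varpi\Big(1-\frac{(1-2\eta)z^2}{16}\Big)+\frac{\eta^2}{(1+z^2)^2}.
\]
Then $U$ and $U'$ are bounded, $U^2\ge15/16$ on $[0,1]$, and
\begin{equation}\label{U}
U(0)>1,\qquad(U^2)'\ge-\frac{(1-\eta)z}8,\qquad\int_0^\infty U\,dz\le\pi+C\eta ,
\end{equation}
with an absolute constant $C$. For constants $K\ge1$ and $R_0\ge2$, define $\Phi$ on $[R_0,\infty)$ by
\[
\Phi(R_0)=0,\qquad\Phi'(r)=U(\beta_1r)\Big(1-\frac1r\Big)+\frac{K\beta_1}{1+\beta_1r}.
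\]
Let $\mathcal P=\Phi'^2+\beta_1^2r^2/16$. Differentiating and using \eqref{U}, we obtain
\begin{equation}\label{convex}
\mathcal P'\ge\frac{U(\beta_1r)^2}{r^2}+\frac{\eta\beta_1^2r}8-C_{K,\eta}\beta_1^2\ge\frac{U(\beta_1r)^2}{r^2}+\frac{\eta\beta_1^2r}{16},
\end{equation}
provided that $R_0$ is large in terms of $K$ and $\eta$.

\emph{Step 2: monotonicity.} Let $\zeta=\max(e^{-|s-s_1|}-e^{-s_1/2},0)$ and $v=\zeta e^\Phi ru$. By \eqref{frozen},
\[
iv_\tau+v_{rr}-2\Phi'v_r+\mathcal Pv=G:=(\Phi''-m|u|^2)v+i\zeta_\tau e^\Phi ru .
\]
In the rest of the proof, norms and brackets refer to $\mathrm L^2(d\tau)$ at fixed $r$. The quantity $F=\|v_r\|^2+\mathcal P\|v\|^2+\langle iv_\tau,v\rangle$ satisfies
\begin{gather}
F'=4\Phi'\|v_r\|^2+\mathcal P'\|v\|^2+2\langle G,v_r\rangle,\label{F1}\\
F=2\|v_r\|^2-\tfrac12\big(\|v\|^2\big)''+\Phi'\big(\|v\|^2\big)'+\int(\Phi''-m|u|^2)|v|^2d\tau .\label{F2}
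\end{gather}
The second identity follows by pairing the equation with $v$. For $H^1$ solutions we take \eqref{F2} as the definition of the distribution $F$. To justify \eqref{F1}, mollify $v$ and $G$ in $\tau$, which commutes with the left-hand side of the equation, and pass to the limit. This is possible because $v$, $v_r$ and $G$ are square integrable on bounded $r$-intervals. In particular $F$ is locally absolutely continuous.

On the support of $\zeta$ we have $|\zeta_\tau|\le\beta_1(\zeta+e^{-s_1/2})$. As soon as $K\beta_1\le1$, it follows that
\[
|G|\le C_1(\beta_1+r^{-2})|v|+G_1,\qquad G_1=\beta_1e^{-s_1/2}e^\Phi r|u|\,\mathbf 1_{|s-s_1|\le s_1/2},
\]
with $C_1$ independent of $K$ and $R_0$. We choose $K$, and then $R_0$, so large that
\[
\Phi'\mathcal P'\ge C_1^2(\beta_1^2+r^{-4})\quad(r\ge R_0),\qquad U(0)(1-1/R_0)>1 .
\]
This is possible by \eqref{convex}. For $\beta_1r\ge1$ we have $\Phi'\ge K/2r$, so $\Phi'\mathcal P'\ge K\eta\beta_1^2/32$. For $\beta_1r\le1$ we have $\Phi'\ge1/3$, so $\Phi'\mathcal P'\gtrsim r^{-2}+\eta R_0\beta_1^2$. Completing the square in \eqref{F1}, we conclude that
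\begin{equation}\label{mono}
F'\ge\mathcal P'\|v\|^2-\frac{\|G\|^2}{4\Phi'}\ge-\frac{\|G_1\|^2}{\Phi'} .
\end{equation}

\emph{Step 3: comparison of two radii.} Let $R_1=e^{2\delta s_1}$, with $\delta>0$ small. Let $F_{\rm in}$ and $F_{\rm out}$ be the averages of $F$ over $[R_0,R_0+1]$ and $[R_1,2R_1]$, taken against a fixed smooth compactly supported probability density rescaled to each interval. Both are computed from \eqref{F2}, moving the derivatives of $\|v\|^2$ onto the density.

For fixed $s-s_1$ we have $m\to1$, and $u\to Q$ in $H^1_{\rm loc}$ up to a phase. Potter's bounds give $\|u\|^2_{H^1(r<R_0+1)}\lesssim1+\beta_1/\beta(s)\lesssim e^{|s-s_1|}$ on the support of $\zeta$. By dominated convergence, $\beta_1F_{\rm in}$ tends to the average of the expression \eqref{F2} for the stationary function $v_Q=e^{\Phi_0}rQ$, where $\Phi_0'=U(0)(1-1/r)$ and $\Phi_0(R_0)=0$. By the equation for $Q$, this expression equals
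\[
v_Q'^2+(\Phi_0'^2-1)v_Q^2>0 .
\]
Hence $\beta_1F_{\rm in}\ge c>0$ for large $s_1$.

On the support of $\zeta$ we have $s\le3s_1/2$. Since $\beta_1\ge1/s_1$, the region $r\ge R_1$ then lies within the region of Lemma 4. Therefore
\[
\int_{R_1<r<2R_1}(|\nabla u|^2+|u|^2)\,dy\lesssim R_1^2\lambda^2\le R_1^2e^{-s}.
\]
As $\int\zeta^2e^{-s}ds\lesssim e^{-s_1}$, this gives $\beta_1F_{\rm out}\lesssim R_1^2e^{2\Phi(2R_1)-s_1}$. The same bound holds for $\beta_1\int_{R_0}^{2R_1}\|G_1\|^2/\Phi'\,dr$, by conservation of mass and $1/\Phi'\lesssim R_1$.

Finally, \eqref{U} gives $\Phi(2R_1)\le(\pi+C\eta)/\beta_1+K\log(3R_1)$. Integrating \eqref{mono} between the two intervals, we obtain
\[
1\lesssim R_1^2e^{2\Phi(2R_1)-s_1}\lesssim\exp\Big[s_1\Big(\frac{2\pi+2C\eta}{\Lambda_1}+4(K+1)\delta-1\Big)\Big].
\]
Since $\Lambda_1>2\pi$, we can choose $\eta$, which fixes $K$ and $R_0$, and then $\delta$, so that the coefficient of $s_1$ is negative. Letting $s_1\to\infty$ gives a contradiction. Theorem 2 is proved. \hfill$\square$

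\section{Conclusions}

We have shown that the three-dimensional collapse found in Ref.~\cite{PTK} does not depend on an exact reduction to the autonomous equation. Under the regularity assumption (H), it occurs in any harmonic trap, with time-dependent dispersion and dissipation, whenever the width of the instantaneous ground state stays below a fixed fraction of
\[
\sqrt{\frac{2\pi(T-t)}{|\log(T-t)|}} .
\]
For radial solutions neither this rate nor its constant can be improved.

The threshold has a simple interpretation. A mass of order $e^{-2\pi/\beta}$ crosses the barrier in Eq.~\eqref{frozen} per unit of $s$, with wave numbers roughly $e^{s/2}$. If nothing is to be left outside at time $T$, this flux must be supplied by the initial data, and its energy is of order $\int e^{s-2\pi/\beta}ds$. This is why a single logarithm appears in place of the double one of mass-critical collapse.

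The assumption on the profile cannot be dropped from Theorem 2, as the collapsing shells of Ref.~\cite{MRS} show. We have not treated the equality $\Lambda=2\pi$ or non-radial solutions with $\Lambda>2\pi$, and we make no claim of stability for the solutions of Theorem 1.

\begin{thebibliography}{99}

\bibitem{Sulem} C. Sulem, P.-L. Sulem, \emph{The Nonlinear Schr\"odinger Equation: Self-Focusing and Wave Collapse}, Springer, 1999.
\bibitem{KP} V. V. Konotop, P. Pacciani, Phys. Rev. Lett. 94 (2005) 240405.
\bibitem{PTK} V. M. P\'erez-Garc\'{\i}a, P. J. Torres, V. V. Konotop, Physica D 221 (2006) 31; arXiv:nlin/0512061.
\bibitem{PKE} R. O. Popovych, M. Kunzinger, H. Eshraghi, Admissible transformations and normalized classes of nonlinear Schr\"odinger equations, arXiv:math-ph/0611061.
\bibitem{Suslov} S. K. Suslov, On integrability of nonautonomous nonlinear Schr\"odinger equations, arXiv:1012.3661.
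\bibitem{GHO} F. G\"ung\"or, M. Hasanov, C. \"Ozemir, Appl. Anal. 92 (2013) 1322.
\bibitem{BCD} V. Banica, R. Carles, T. Duyckaerts, Minimal blow-up solutions to the mass-critical inhomogeneous NLS equation, arXiv:0904.1317.
\bibitem{RS} P. Rapha\"el, J. Szeftel, J. Amer. Math. Soc. 24 (2011) 471.
\bibitem{MR} F. Merle, P. Rapha\"el, J. Amer. Math. Soc. 19 (2006) 37.
\bibitem{KK} B. Kwak, S. Kwon, A universal bound on the blow-up rate for the focusing mass-critical nonlinear Schr\"odinger equation, arXiv:2602.21968.
\bibitem{MRS} F. Merle, P. Rapha\"el, J. Szeftel, Duke Math. J. 163 (2014) 369.
\bibitem{HM} M. Hamouda, M. Majdoub, Scattering thresholds for the NLS equation with polynomially decaying damping, arXiv:2611.14403.
\bibitem{Carles} R. Carles, Commun. Math. Sci. 9 (2011) 937.
\bibitem{Weinstein} M. I. Weinstein, SIAM J. Math. Anal. 16 (1985) 472.
\bibitem{Kwong} M. K. Kwong, Arch. Rational Mech. Anal. 105 (1989) 243.
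\bibitem{DR} T. Duyckaerts, S. Roudenko, Rev. Mat. Iberoam. 26 (2010) 1.
\bibitem{CMM} R. C\^ote, Y. Martel, F. Merle, Rev. Mat. Iberoam. 27 (2011) 273.
\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.
\bibitem{Nei} A. I. Neishtadt, J. Appl. Math. Mech. 48 (1984) 133.
\bibitem{Merle} F. Merle, Comm. Math. Phys. 129 (1990) 223.
\bibitem{BGT} N. H. Bingham, C. M. Goldie, J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{Tao} T. Tao, Dyn. Partial Differ. Equ. 1 (2004) 1.
\bibitem{Kato} T. Kato, Comm. Pure Appl. Math. 12 (1959) 403.
\bibitem{Datchev} K. Datchev, Geom. Funct. Anal. 24 (2014) 740.

\end{thebibliography}

\end{document}
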